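\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\oi}{[0,1]}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\LIM}{LIM}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Stationary measures]{Stationary measures\\ in free MV-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
States on the free MV-algebra $\Free_n$ correspond to probability measures on $\oi^n$, and automorphisms correspond to piecewise-linear homeomorphisms with integer coefficients. Panti proved that, for $n\ge2$, a state which is null on underdimensioned $0$-sets and invariant under all automorphisms is the Lebesgue state. We show that the automorphism group can be replaced by two of its elements $\sigma,\tau$, and invariance by the single equation $m=p\,m\circ\sigma+(1-p)\,m\circ\tau$, for any $0<p<1$. For $n=2$ we also prove that one automorphism never suffices, and that a state which is stationary for an arbitrary random walk by automorphisms with finite logarithmic moment is invariant under each step of the walk. The last statement fails for every $n\ge3$.
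\end{abstract}

\keywords{MV-algebras, state, stationary measure, stiffness, piecewise-linear homeomorphisms}

\thanks{\emph{2020 Math.~Subj.~Class.}: 06D35; 37A05; 37H15}

\maketitle

\section{Preliminaries}

Fix $n\ge2$. We identify the free MV-algebra $\Free_n$ with the algebra of continuous piecewise-linear (pwl) functions $\oi^n\to\oi$ with integer coefficients~\cite{CDM}. A \newword{state} is a map $m:\Free_n\to\oi$ such that $m(1)=1$, and $m(f\oplus f')=m(f)+m(f')$ whenever $f+f'\le1$~\cite{mundici95}. Each state is the integral against exactly one Borel probability measure on $\oi^n$~\cite[Proposition~1.1]{panti}, and we do not distinguish between the two. Lebesgue measure is denoted by $\lambda$.

The automorphisms of $\Free_n$ are the maps $\sigma(f)=f\circ g$, where the \newword{dual} $g$ of $\sigma$ ranges over the countable group $G_n$ of \newword{McNaughton homeomorphisms}. These are the homeomorphisms of $\oi^n$ made of finitely many affine pieces from $\GL_n(\Zbb)\ltimes\Zbb^n$, defined on rational polyhedra. They preserve $\lambda$, as well as the denominators of rational points. If $m$ corresponds to $\mu$, then $m\circ\sigma$ corresponds to $g_*\mu$.

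A point of the cube is \newword{generic} if it lies on no rational affine hyperplane. The set $Y$ of generic points is $G_n$-invariant. Near $x\in Y$ every $g\in G_n$ is affine, with linear part $D_xg\in\GL_n(\Zbb)$. We write $L(g)\ge1$ for the Lipschitz constant of $g$; since all determinants are $\pm1$, we have $L(g^{-1})\le L(g)^{n-1}$. Logarithms are to base~$2$.

By a \newword{walk} we mean a probability measure $\nu$ on $G_n$ such that
$$
\sum_g\nu(g)\log L(g)<\infty.
$$
A probability measure $\mu$ on the cube is \newword{$\nu$-stationary} if $\mu=\sum_g\nu(g)\,g_*\mu$. It is \newword{$\nu$-invariant} if $g_*\mu=\mu$ whenever $\nu(g)>0$. Let $\Pbb$ be the law of a sequence $\omega=(\omega_1,\omega_2,\ldots)$ of independent elements with law $\nu$, let $g_k=\omega_k\circ\cdots\circ\omega_1$, and let $\nu^k$ be the law of $g_k$. If $\mu$ is stationary, the skew product $(\omega,x)\mapsto((\omega_2,\omega_3,\ldots),\omega_1x)$ preserves $\Pbb\times\mu$, and $\mu$ is called \newword{ergodic} when this system is ergodic. Every stationary measure is an average of ergodic ones~\cite[\S I.2]{kifer}.

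Let $\mu$ be stationary. If $\nu^k(g)>0$, then $g_*\mu$ has a density $f_g$ with respect to $\mu$. The function $r(g,x)=f_g(gx)$ satisfies $r(g'g,x)=r(g',gx)\,r(g,x)$ almost everywhere. Writing $\mathrm D(\cdot\Vert\cdot)$ for relative entropy, the \newword{Furstenberg entropy}~\cite{furstenberg63} of $\mu$ is
$$
h=\sum_g\nu(g)\,\mathrm D(g_*\mu\Vert\mu)=\sum_g\nu(g)\int\log r(g,x)\,d\mu(x)\in[0,\infty].
$$
It vanishes iff $\mu$ is $\nu$-invariant. By the cocycle identity, replacing $\nu$ with $\nu^k$ replaces $h$ with $kh$. The following fact is in the spirit of the entropy criteria of~\cite{kaimanovich}.

\begin{proposition}\label{escape}
Let $\mu$ be ergodic $\nu$-stationary and not $\nu$-invariant. Then there is $c>0$ such that $\mu$-almost every $x$ has the following property: if $E_k\subset\oi^n$ are sets with $\#E_k=O(2^{ck})$, then almost surely $g_kx\in E_k$ for only finitely many $k$.
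\end{proposition}

\begin{proof}
Let $p_k(x,y)=\Pbb(g_kx=y)$, and let $g,g'$ be in the support of $\nu^k$. If $Z=\{x:gx=g'x\}$, then $g_*\mu$ and $g'_*\mu$ agree on the subsets of $gZ$. Hence $f_{g'}(gx)=r(g,x)$ for almost every $x\in Z$. Since $\sum_{g'}\nu^k(g')f_{g'}=1$, we obtain
$$
p_k(x,gx)\,r(g,x)\le1
$$
for almost every $x$. Choose $0<2c<h$. The negative part of $\log r(\omega_1,x)$ is integrable, so the ergodic theorem gives $k^{-1}\log r(g_k,x)\to h$. Thus, for almost every $x$, almost surely $p_k(x,g_kx)\le2^{-2ck}$ for all large $k$. The probability that $g_kx\in E_k$ and $p_k(x,g_kx)\le2^{-2ck}$ is $O(2^{-ck})$, and the Borel--Cantelli lemma applies.
\end{proof}

\section{The main result}

Following~\cite{panti}, call $f\in\Free_n$ \newword{pseudotrue} if $f\land f'=0$ only for $f'=0$. A state \newword{detects pseudotruths} if its values on $f,\ f\oplus f,\ f\oplus f\oplus f,\ldots$ tend to $1$ for each such $f$. By~\cite[\S2]{panti}, this holds iff the corresponding measure vanishes on the rational polyhedra with empty interior, that is, iff
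\begin{itemize}
\item[(E)] $\mu(Y)=1$.
\end{itemize}
Panti's theorem~\cite[Theorem~2.3]{panti} says that $\lambda$ is the only $G_n$-invariant probability measure satisfying (E). Some condition of this kind is needed, because rational points have finite orbits. A characterization of $\lambda$ of a different nature, through its values on bases, is given in~\cite{marra}.

The proof in~\cite{panti} uses invariance under two infinite families of homeomorphisms. We keep (E), and reduce the invariance hypothesis to one equation.

\begin{theorem}\label{main}
For every $n\ge2$ there are two automorphisms $\sigma,\tau$ of $\Free_n$ with the following property. If $0<p<1$, and $m$ is a state that detects pseudotruths and satisfies
$$
m(f)=p\,m(\sigma(f))+(1-p)\,m(\tau(f))\qquad\text{for all }f\in\Free_n,
$$
then $m=\lambda$. More generally, let $\nu$ be any walk which is carried by the monoid generated by the duals of $\sigma$ and $\tau$, and gives positive mass to both duals. Then $\lambda$ is the only $\nu$-stationary measure satisfying \textup{(E)}.
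\end{theorem}

In logical terms, there are two invertible substitutions that single out the Lebesgue average among all truth averages detecting pseudotruths. It is enough that the value of each formula be the mean of the values of its two substitution instances.

For $n=2$ the number of automorphisms is optimal, and the walk can be arbitrary.

\begin{theorem}\label{plane}
Let $n=2$.
\begin{itemize}
\item[(i)] For every walk $\nu$, every $\nu$-stationary measure is $\nu$-invariant.
\item[(ii)] If the support of a walk $\nu$ generates $G_2$, or just a group containing the duals of $\sigma$ and $\tau$, then $\lambda$ is the only $\nu$-stationary measure satisfying \textup{(E)}.
\item[(iii)] Every single automorphism of $\Free_2$ preserves a state other than $\lambda$ that detects pseudotruths.
\end{itemize}
\end{theorem}

Part (i) assumes neither (E) nor anything about the group generated by the walk. It is false for every $n\ge3$, even for measures satisfying (E) and walks carried by two elements (Example~\ref{counter}). We do not know whether (ii) and (iii) hold for $n\ge3$.

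The passage from stationarity to invariance is what Furstenberg called \newword{stiffness}~\cite{furstenberg98}. It was established for large groups of toral automorphisms in~\cite{BFLM} and~\cite{BQ}. For volume-preserving diffeomorphisms it holds in the absence of a nonrandom contracted subbundle. This is due to Brown and Rodriguez Hertz on surfaces~\cite{BRH}, and to Brown, Eskin, Filip and Rodriguez Hertz in higher dimension (\cite{BEFRH}, \cite[Theorem~2.2]{filip}); see also~\cite{BZ} and~\cite{BRH2}. These theorems require smoothness, so they do not apply to $G_n$. In \S\ref{contracted} we prove a pwl counterpart directly, from the submodularity of entropy. Submodularity has been used in related projection estimates in~\cite{BH} and~\cite{lin}.

It then remains to deal with contracted subspaces. For $n=2$ the integrality of the coefficients is enough (\S\ref{two}). For general $n$ we construct two twist maps (\S\ref{twists}) and an invariant cone field on each exterior power (\S\ref{proof}). The square, rhombic and triangular twists of the plane come from~\cite{panti} and~\cite{pantibernoulli}, and the use of cones for linked twists is classical~\cite{wojtkowski}.

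\section{Contracted subspaces}\label{contracted}

Fix a walk $\nu$. Matrices act on the exterior powers $\Lambda^d\Rbb^n$ in the usual way, and $w_V$ denotes the wedge of a basis of the subspace $V$. We say that $V$ is \newword{contracted} at $(\omega,x)$, for $x\in Y$, if
$$
\limsup_{k\to\infty}k^{-1}\log\abs{D_xg_k\,w_V}<0.
$$

\begin{proposition}\label{criterion}
Let $\mu$ be an ergodic $\nu$-stationary measure that satisfies \textup{(E)} and is not $\nu$-invariant. Then for every $x$ in a set of positive $\mu$-measure there is a subspace $V$, with $0<\dim V<n$, which is contracted at $(\omega,x)$ for a set of $\omega$ of positive probability.
\end{proposition}

The point is that $V$ does not depend on $\omega$. In this section $C$ stands for constants depending only on $n$. For $B,B'\in\GL_n(\Rbb)$ set
$$
d(B,B')=\log\max\bigl(\norm{B^{-1}B'},\norm{B'^{-1}B}\bigr).
$$
For $s\in\Rbb^n$ let $2^s$ be the diagonal matrix with entries $2^{s_i}$. Lattice operations on vectors are componentwise.

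\begin{lemma}\label{local}
Let $\mu$ be $\nu$-stationary and satisfy \textup{(E)}. For almost every $x$ there is a function $F_x:\GL_n(\Rbb)\to\Rbb$, whose values at rational matrices are measurable in $x$, such that:
\begin{itemize}
\item[(a)] $F_x(I)=0$ and $\abs{F_x(B)-F_x(B')}\le C(1+d(B,B'))$;
\item[(b)] $F_x(2B)=F_x(B)+F_x(2I)$;
\item[(c)] $F_x(B2^s)+F_x(B2^{s'})\le F_x(B2^{s\lor s'})+F_x(B2^{s\land s'})$ for $s,s'\in\Zbb^n$.
\end{itemize}
Moreover, for every $k\ge1$,
\begin{equation}\label{key}
kh\le C+\iint F_x\bigl((D_xg_k)^{-1}\bigr)\,d\Pbb\,d\mu(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pcal(B)$ be the partition of $\Rbb^n$ into the cells $B(z+[0,1)^n)$, for $z\in\Zbb^n$. For a finite measure $\eta$ on the cube, of mass $\abs\eta$ and normalization $\bar\eta$, let $H(\eta,B)$ be $\abs\eta$ times the Shannon entropy of $\Pcal(B)$ with respect to $\bar\eta$ (and $H(0,B)=0$). Counting the cells of one partition that meet a cell of the other gives
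\begin{equation}\label{lip}
\abs{H(\eta,B)-H(\eta,B')}\le C\abs\eta(1+d(B,B')).
\end{equation}
For the same reason, translating the partition changes $H$ by at most $C\abs\eta$. If $\eta=\sum_j\eta_j$ is a finite or countable sum, then $H(\eta,B)-\sum_jH(\eta_j,B)$ equals $\sum_j\abs{\eta_j}\,\mathrm D(\bar\eta_j\Vert\bar\eta)$, with the relative entropies computed on $\Pcal(B)$. The partitions $\Pcal(2^{-t}B)$, for $t=0,1,2,\ldots$, increase to the Borel $\sigma$-algebra. Therefore
\begin{equation}\label{mix}
\lim_{t\to\infty}\Bigl[H(\eta,2^{-t}B)-\sum_jH(\eta_j,2^{-t}B)\Bigr]=\sum_j\abs{\eta_j}\,\mathrm D(\bar\eta_j\Vert\bar\eta).
\end{equation}
The right-hand side is independent of $B$, and is finite for finite sums.

Fix a Banach limit $\LIM$ on bounded sequences, and put
$$
\Phi(\eta,B)=\LIM_t\,\bigl[H(\eta,2^{-t}I)-H(\eta,2^{-t}B)\bigr].
$$
By~\eqref{mix}, $\Phi$ is additive in $\eta$. By~\eqref{lip}, the set function $E\mapsto\Phi(\mu|_E,B)$ is then a signed measure with a bounded density $x\mapsto F_x(B)$ with respect to $\mu$.

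The function $\Phi(\eta,\cdot)$ satisfies (a) with constant $C\abs\eta$, and satisfies (b) because $\LIM$ is shift-invariant. Next, $\Pcal(B2^{s\land s'})$ is the join of $\Pcal(B2^s)$ and $\Pcal(B2^{s'})$, while $\Pcal(B2^{s\lor s'})$ is coarser than both. Hence (c) for $\Phi(\eta,\cdot)$ follows from the subadditivity of conditional entropy. We conclude that, for almost every $x$, the function $F_x$ satisfies (a)--(c) on the countable set $\GL_n(\Qbb)$.

For such an $x$ we redefine $F_x$ at the irrational matrices. In each coset $\{B2^s:s\in\Zbb^n\}$ of such matrices choose a representative $B$ and rational matrices $B_j\to B$. Passing to a subsequence, $F_x(B_j2^s)$ converges for every $s$, and we call the limit $F_x(B2^s)$. Properties (a)--(c) pass to the limit.

To prove~\eqref{key}, let $u_t(g)=H(\mu,2^{-t}I)-H(g_*\mu,2^{-t}I)$. By stationarity and~\eqref{mix}, $\sum_g\nu^k(g)u_t(g)\to kh$. Counting cells again, $\abs{u_t(g)}\le C(1+\log L(g))$, and this bound is $\nu^k$-integrable. Thus
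$$
kh=\sum_g\nu^k(g)\LIM_tu_t(g).
$$
Fix $g$. By (E), $\mu$ is the finite sum of its restrictions $\mu_j$ to disjoint open polyhedra on which $g$ is affine, with linear parts $A_j$. The $\mu_j$ are mutually singular, and so are the $g_*\mu_j$. Hence the limit~\eqref{mix} has the same value $-\sum_j\abs{\mu_j}\log\abs{\mu_j}$ for $\mu$ and for $g_*\mu$. Moreover, $H(g_*\mu_j,2^{-t}I)$ is the entropy of $\mu_j$ on a translate of $\Pcal(2^{-t}A_j^{-1})$. It follows that
$$
\LIM_tu_t(g)\le C+\sum_j\Phi(\mu_j,A_j^{-1})=C+\int F_x\bigl((D_xg)^{-1}\bigr)\,d\mu(x).
$$
Summing over $g$ gives~\eqref{key}.
\end{proof}

Let $B\in\GL_n(\Rbb)$, and let $\chi_1\le\cdots\le\chi_n$ be real numbers with sum $0$. Writing $W_i$ for the span of the first $i$ columns of $B$, we associate to every subspace $V$ the number
$$
\chi(V)=\sum_{i=1}^n\chi_i\bigl(\dim(V\cap W_i)-\dim(V\cap W_{i-1})\bigr).
$$

\begin{lemma}\label{HN}
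Let $F$ satisfy \textup{(a)--(c)}. There are finitely many (possibly no) proper nonzero subspaces $V_j$, and numbers $c_j\ge0$, such that for all $B$ and $\chi$ as above
$$
\limsup_{k\to\infty}k^{-1}F(B2^{-k\chi})\le-\sum_jc_j\,\chi(V_j).
$$
\end{lemma}

\begin{proof}
Put $f(s)=F(B2^s)-F(B)$ for $s\in\Zbb^n$, and identify an integer $l$ with the vector $(l,\ldots,l)$. From (b), and (c) with $s'=l$, we get
\begin{equation}\label{cut}
f(s)\le f\bigl((s-l)\lor0\bigr)+f(s\land l).
\end{equation}
Let $1_P$ be the indicator vector of $P\subseteq\{1,\ldots,n\}$. By~\eqref{cut} the sequence $f(l1_P)$, $l\ge0$, is subadditive, so $f(l1_P)/l$ has a limit, which by (a) has modulus at most~$C$. This limit depends only on the span $W$ of the columns of $B$ indexed by $P$. Indeed, permuting columns moves a matrix by distance $0$; and if $M\in\GL_n(\Rbb)$ preserves the coordinate subspace $\Rbb^P$, then $2^{-l1_P}M^{\pm1}2^{l1_P}$ stays bounded. Call the limit $\delta(W)$. We have $\delta(0)=0$. Applying (c) to a basis adapted to both $W$ and $W'$, we find
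\begin{equation}\label{super}
\delta(W)+\delta(W')\le\delta(W+W')+\delta(W\cap W').
\end{equation}

We now construct the Harder--Narasimhan filtration of $\delta$. Start from $V_0=0$. Given $V_{j-1}\ne\Rbb^n$, let $\beta_j$ be the least number such that
$$
e(W)=\beta_j(\dim W-\dim V_{j-1})-\delta(W)+\delta(V_{j-1})\ge0\qquad\text{for all }W\supseteq V_{j-1}.
$$
Consider the largest dimension in which $e$ has infimum $0$; it exceeds $\dim V_{j-1}$. By~\eqref{super}, $e(W+W')\le e(W)+e(W')$. Thus any two subspaces of that dimension on which $e$ is small enough coincide, and the infimum is attained at some $V_j$. We obtain $0=V_0\subsetneq\cdots\subsetneq V_r=\Rbb^n$ and $\beta_1\ge\cdots\ge\beta_r$.

For any $W$, by~\eqref{super},
\begin{align*}
\delta(W\cap V_j)-\delta(W\cap V_{j-1})&\le\delta\bigl((W\cap V_j)+V_{j-1}\bigr)-\delta(V_{j-1})\\
&\le\beta_j\bigl(\dim(W\cap V_j)-\dim(W\cap V_{j-1})\bigr).
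\end{align*}
Set $c_j=\beta_j-\beta_{j+1}\ge0$ for $j<r$, and $c_r=\beta_r$. Summing over $j$ gives
$$
\delta(W)\le\sum_{j\le r}c_j\dim(W\cap V_j),
$$
with equality for $W=\Rbb^n$.

Finally, let $s_i=\lfloor-k\chi_i\rfloor$. Using~\eqref{cut} successively with $l=s_2,\ldots,s_n$, we get
$$
f(s)\le s_n\delta(\Rbb^n)+\sum_{i<n}f\bigl((s_i-s_{i+1})1_{\{1,\ldots,i\}}\bigr).
$$
By (a), the upper limit in the statement is therefore at most
$$
-\chi_n\delta(\Rbb^n)+\sum_{i<n}(\chi_{i+1}-\chi_i)\,\delta(W_i)\le-\sum_{j\le r}c_j\,\chi(V_j).
$$
The term $j=r$ vanishes, since $\chi(\Rbb^n)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Write $A_k=D_xg_k$. By Oseledets' theorem there are constants $\chi_1\le\cdots\le\chi_n$ and, for almost every $(\omega,x)$, a matrix $B\in\GL_n(\Rbb)$ whose columns satisfy $k^{-1}\log\abs{A_kb_i}\to\chi_i$. The sum of the $\chi_i$ is the growth rate of $\abs{\det A_k}$, namely~$0$. The matrices $A_kB2^{-k\chi}$ have norm $2^{o(k)}$ and determinant of constant modulus, whence $d(A_k^{-1},B2^{-k\chi})=o(k)$. Choosing a basis of $V$ adapted to the flag $(W_i)$, we also see that $\abs{A_kw_V}\le2^{k\chi(V)+o(k)}$. Thus $V$ is contracted whenever $\chi(V)<0$.

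By (a), $k^{-1}F_x(A_k^{-1})$ is bounded in modulus by $Ck^{-1}(1+\sum_{i\le k}\log L(\omega_i))$, which converges almost everywhere and in $L^1$. Hence~\eqref{key} and Fatou's lemma give
$$
0<h\le\iint\limsup_kk^{-1}F_x(A_k^{-1})\,d\Pbb\,d\mu(x).
$$
For $x$ in a set of positive measure, the integrand is therefore positive with positive probability. Fix such an $x$ and apply Lemma~\ref{HN} to $F_x$. For almost every $\omega$ at which the integrand is positive, some $V_j$ has $\chi(V_j)<0$. The $V_j$ are finitely many and do not depend on $\omega$, so one of them is as required.
\end{proof}

\section{The case $n=2$}\label{two}

We prove parts (i) and (iii) of Theorem~\ref{plane}. Part (ii) follows from (i) and Proposition~\ref{invariant} below, because the duals of $\sigma,\tau$ will be the maps $R^N,S^N$ of that proposition.

\begin{lemma}\label{line}
If $x\in\oi^2$ lies on a rational line $\ell$, then its $G_2$-orbit meets $\ell$ in a finite set.
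\end{lemma}

\begin{proof}
Rational points have finite orbits. Otherwise $x=y+tv$, with $t$ irrational, $v$ a primitive integer vector parallel to $\ell$, and $y\in q^{-1}\Zbb^2$ for some $q$. Let $gx=Ax+z$ be on $\ell$, where $A\in\GL_2(\Zbb)$ and $z\in\Zbb^2$. The rational lines $\ell$ and $A\ell+z$ share an irrational point, so they coincide and $Av=\pm v$. Thus $gx$ belongs to the finite set $(q^{-1}\Zbb^2\pm tv)\cap\oi^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}(i)]
It suffices to consider an ergodic stationary $\mu$, so that $\mu(Y)$ is $0$ or $1$. Suppose that $\mu$ is not $\nu$-invariant, and let $c$ be given by Proposition~\ref{escape}.

If $\mu(Y)=0$, some rational line $\ell$ has positive measure. By Poincar\'e recurrence, for almost every $x\in\ell$ the sequence $g_kx$ almost surely visits $\ell$ infinitely often. By Lemma~\ref{line} it visits a fixed finite set infinitely often, contrary to Proposition~\ref{escape}.

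Let now $\mu(Y)=1$, and let $-\chi\le\chi$ be the Lyapunov exponents. Choose $x\in Y$ for which Propositions~\ref{escape} and~\ref{criterion} apply and Oseledets' theorem holds almost surely. Let the unit vector $v$ span the line given by Proposition~\ref{criterion}. When this line is contracted, its exponent is $-\chi$. Hence, with positive probability, for all large $k$ the matrix $D_xg_k$ belongs to
$$
\mathcal A_k=\bigl\{A\in\GL_2(\Zbb):\abs{Av}\le2^{k(c/8-\chi)},\ \norm A\le2^{k(c/8+\chi)}\bigr\}.
$$
Let $M$ have columns $2^{k\chi}v$ and $2^{-k\chi}v^\perp$. For $A\in\mathcal A_k$ the $2\times2$ matrix $AM$ has determinant $\pm1$, so $\norm{(AM)^{-1}}=\norm{AM}\le2^{1+ck/8}$. If $A,A'\in\mathcal A_k$, then $A'A^{-1}$ is thus an integer matrix of norm at most $2^{2+ck/4}$. It follows that $\#\mathcal A_k=O(2^{ck})$. But $D_xg_k$ determines $g_kx$, which lies in the open square and is congruent to $(D_xg_k)x$ modulo $\Zbb^2$. This again contradicts Proposition~\ref{escape}.
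\end{proof}

For part (iii) we use a theorem of Le Calvez and Tal~\cite[Corollary~J]{LCT}. Let $f$ be an orientation-preserving homeomorphism of the $2$-sphere with more than two periodic points. Suppose that the $\omega$-limit set of some recurrent point contains two distinct periodic orbits. Then $f$ has a \newword{topological horseshoe}. This implies that there is a compact set $X$, invariant under some power $f^q$, such that $(X,f^q)$ has a compact extension $Z$ with fibers of bounded finite cardinality, and $Z$ is also an extension of a full shift on at least two symbols. Replacing $Z$ by its image in the product of $X$ and the shift space, we may take $Z$ metrizable.

\begin{proof}[Proof of Theorem~\ref{plane}(iii)]
Let $g\in G_2$. If $\lambda$ is not ergodic for $g$, we normalize its restriction to an invariant set of intermediate measure. Assume then that $\lambda$ is ergodic, so that it has finitely many ergodic components under each power of~$g$. Let $X_0$ be the support of an ergodic component for $g^2$. It is the $\omega$-limit set under $g^2$ of one of its points. Since $X_0\cup gX_0$ is the whole square, $X_0$ has interior points, and hence contains infinitely many periodic orbits in the open square.

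Collapse the boundary of the square to a point, and apply the result quoted above to the map induced by $g^2$. Each nonatomic Bernoulli measure lifts to an ergodic measure on $Z$, which projects to a nonatomic ergodic measure on $X$. The lifts are mutually singular and the fibers have bounded cardinality, so only finitely many lifts can have the same projection. We obtain infinitely many nonatomic ergodic $g^{2q}$-invariant measures on the open square. Choose one, say $\eta$, that is not an ergodic component of $\lambda$.

If $\eta$ charged a rational line, almost every point of that line would be periodic, by Poincar\'e recurrence and Lemma~\ref{line}. This is impossible for a nonatomic ergodic measure. Thus $(2q)^{-1}\sum_{j=1}^{2q}g^j_*\eta$ satisfies (E), is $g$-invariant, and differs from $\lambda$.
\end{proof}

\section{Two twists}\label{twists}

We return to an arbitrary $n\ge2$. Consider the functions
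$$
a=\min(x_1,x_2,1-x_1,1-x_2),\qquad b=\min(a,\abs{1-x_1-x_2})
$$
on the unit square, and the function $\rho=\abs{\xi_1}+\abs{\xi_2}$ on a plane with coordinates $\xi_1,\xi_2$. Their level curves foliate $\{0<a<1/2\}$ by squares, $\{0<b<1/3\}$ by two nested families of triangles, and $\{\rho>0\}$ by rhombi. In each case let $\varphi_t$ be the flow that runs counterclockwise along these \newword{leaves}, with velocity the primitive integer vector parallel to the current side. The periods are, respectively,
$$
\Pi=4(1-2a),\qquad\Pi=3(1-3b),\qquad\Pi=4\rho.
$$
The time needed to reach the next corner is an affine function with integer coefficients. Up to integral symmetries it is $1-x_1-x_2$, $1-x_1-2x_2$, or $\xi_1$. By induction on the number of corners passed, $(x,t)\mapsto\varphi_t(x)$ is pwl with integer coefficients as long as $t$ is bounded and $\Pi$ is bounded away from $0$.

We let these flows act in $\Rbb^n$ on two coordinates of an integral affine coordinate system, the other coordinates being fixed. Let $D\subseteq\oi^n$ be a union of leaves, bounded by finitely many rational hyperplanes, on which $\Pi$ is bounded away from~$0$. Let $\psi$ be pwl with integer coefficients and constant on each leaf. The \newword{twist} with \newword{time} $\psi$ is the map $x\mapsto\varphi_{\psi(x)}(x)$ on $D$, and its \newword{rotation number} is $\alpha=\psi/\Pi$. If $\alpha$ takes integer values on the part of the boundary of $D$ interior to the cube, then the twist extends to an element of $G_n$ which is the identity off the closure of $D$. Its inverse is the twist with time $-\psi$.

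\begin{example}\label{counter}
Theorem~\ref{plane}(i) fails for $n\ge3$. Let $t=\sqrt{11}-3$, so that $t^2=1-6t$. Choose $y=(1/2,1/3,t,y_4,\ldots,y_n)$ in the open cube, with $1,t,y_4,\ldots,y_n$ linearly independent over $\Qbb$. Near $y$ we have $a=x_2$ and $b=1-x_1-x_2$, and the corresponding velocities are $v_1=e_1$ and $v_2=e_2-e_1$.

Let $\ell$ be an integral affine function of $a$ and $x_3$ which is small at $y$. Truncating it between $\pm\max(0,1-\abs{12a-4})$ gives the time of a twist in $G_n$ that equals $x\mapsto x+\ell(x)v_1$ near $y$. The same holds for $b$ and $v_2$, with the bound $\max(0,1-\abs{12b-2})$.

Apply the twist obtained from $3a-1$, and then the one obtained from $1-6b$. The resulting $g\in G_n$ fixes $y$. Near $y$ it acts on the first two coordinates by the matrix $\bigl(\begin{smallmatrix}1&3\\6&19\end{smallmatrix}\bigr)$ in the basis $v_1,v_2$. The vector $u=v_1-tv_2$ is an eigenvector, with eigenvalue $\beta=10-3\sqrt{11}\in(0,1/2)$.

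Let $\gamma$ be a high power of $t$. Both $\gamma$ and $-t\gamma$ lie in $\Zbb+\Zbb t$, so they are values at $x_3=t$ of integral affine functions of $x_3$. Composing the two associated twists, we obtain $g'\in G_n$ that acts on the slice $x_3=t$ as the translation by $\gamma u$, in a neighborhood of $y$ independent of $\gamma$. On the segment $\{y+su:0\le s\le2\gamma\}$ the maps $g$ and $g'g$ are then $s\mapsto\beta s$ and $s\mapsto\beta s+\gamma$.

Let $\mu$ be the law of $y+\gamma\sum_{k\ge0}\epsilon_k\beta^ku$, with the $\epsilon_k$ independent and uniform in $\{0,1\}$. It is nonatomic, stationary for the uniform walk on $\{g,g'g\}$, and not $g$-invariant. A rational hyperplane containing the segment would have an equation involving neither $x_1$ nor $x_2$, because $u$ has irrational slope. The choice of $y$ excludes this, so $\mu$ satisfies (E).
\end{example}

We now define the maps used in Theorem~\ref{main}. In the domains below, every coordinate that is not mentioned ranges over $(0,1)$.

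Let $R$ be the twist along the squares with domain $D_R=\{0<a<5/11\}$ and time $4a$. Its rotation number $a/(1-2a)$ increases from $0$ to $5$. For $n=2$ it is the product $R_0\cdots R_4$ of the maps in~\cite[\S3]{panti}.

Let $S_2$ be the twist along the triangles with domain $D_2=\{0<b<1/10\}$ and time $21b$. Its rotation number $7b/(1-3b)$ increases from $0$ to $1$.

For $3\le i\le n$ we add a twist $S_i$ along thin rhombi that cross the cube in the direction of $x_i$. These will lie in the box
$$
O=\{2/5<x_1<3/5,\ 1/10<x_2<3/10\},
$$
which is contained in $D_R$ and disjoint from $D_2$, and on which $a=x_2$. Fix a prime $q>10n$, and choose in $q^{-1}\Zbb$ a number $c\in(1/10,3/10)$ and distinct numbers $c_3,\ldots,c_n\in(2/5,3/5)$. Let $K$ be a large integer prime to $q$, and put $z_0=Kc-1/2$.

Fix $i$. Since $z_0$ has denominator $2q$, there are integral affine functions $\ell_1,\ell_2$ of one variable with $\ell_1(z_0)=c_i$ and $\ell_2(z_0)=c$. Replace $x_1,x_2,x_i$ by the integral affine coordinates
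$$
z=Kx_2-x_i,\qquad\xi_1=x_1-\ell_1(z),\qquad\xi_2=x_2-\ell_2(z).
$$
Note that $\partial/\partial\xi_1=e_1$ and $\partial/\partial\xi_2=e_2+Ke_i$. Let $M=\abs{\ell_1'}+\abs{\ell_2'}+1$, and set
$$
\psi_i=\frac1{8K}-\Bigl|\rho-\frac3{8K}\Bigr|-M\abs{z-z_0},\qquad D_i=\{\psi_i>0\}.
$$
On $D_i$ we have $\rho>1/(4K)$ and $\rho+M\abs{z-z_0}<1/(2K)$. Since $x_i-1/2=K(x_2-c)-(z-z_0)$, it follows that
$$
\abs{x_1-c_i}<\frac1{2K},\qquad\abs{x_2-c}<\frac1{2K},\qquad\Bigl|x_i-\frac12\Bigr|<\frac12.
$$
We fix $K>1$ so large that $D_3,\ldots,D_n$ are pairwise disjoint and contained in $O$. Let $S_i$ be the twist along the rhombi with domain $D_i$ and time $8Kq\,\psi_i$. Its velocity is $\pm e_1\pm(e_2+Ke_i)$, and its rotation number $\alpha=2Kq\,\psi_i/\rho$ satisfies
\begin{equation}\label{partials}
\frac{\partial\alpha}{\partial\rho}=\frac{2Kq}{\rho^2}\Bigl(\rho\operatorname{sgn}\Bigl(\frac3{8K}-\rho\Bigr)-\psi_i\Bigr),\qquad
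\frac{\partial\alpha}{\partial z}=\frac{2KqM}{\rho}\operatorname{sgn}(z_0-z).
\end{equation}
As $\psi_i<\rho/2$, the first derivative is bounded away from $0$ and has the sign of $3/(8K)-\rho$.

Finally, let $S=S_2S_3\cdots S_n$, and let $D_S$ be the disjoint union of $D_2,\ldots,D_n$. For $T\in\{R,S\}$ we write $v_T$ and $\alpha_T$ for the velocity and the rotation number on $D_T$. Near a generic point outside $D_T$, the map $T$ is the identity. Near a generic point $x\in D_T$, the function $\alpha_T$ is a nonconstant quotient of rational affine functions. Hence $\alpha_T(x)$ is irrational, and the forward orbit of $x$ under any positive power of $T$ is equidistributed in its leaf.

\begin{lemma}\label{connect}
Let $N\ge1$, and let $U\subseteq D_R\cup D_S$ be nonempty and open. Every generic point is mapped into $U$ by some element of the monoid generated by $R^N$ and $S^N$.
\end{lemma}

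\begin{proof}
Put $D=D_R\cup D_S$. If $a\ge5/11$ then $\abs{1-x_1-x_2}\le1/11$, so $Y\subseteq D$. Call a point of $D$ good if all generic points near it can be mapped into $U$. The points of $U$ are good. The $T$-leaves that meet an open subset of $D_T$ fill an open set, and generic orbits are dense in their leaves. Hence a leaf that contains a good point consists of good points. It remains to join any two points of $D$ by a chain of leaves.

Fix $x_3,\ldots,x_n$. Every $R$-leaf meets $D_2$, near its corners on the line $x_1+x_2=1$. Every $S_2$-leaf contains points with $a<1/10$ and points with $a>9/20$, so it meets the $R$-leaf $a=1/4$. Thus all points of $D$ with the given $x_3,\ldots,x_n$ are joined. On an $S_i$-leaf with $i\ge3$ and $z=z_0$, the coordinate $x_i$ runs through $[1/2-K\rho,1/2+K\rho]$, while the other $x_j$ with $j\ge3$ stay constant. Since $\rho$ can be arbitrarily close to $1/(2K)$, any value of $x_i$ in $(0,1)$ can be changed to $1/2$.
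\end{proof}

\begin{lemma}\label{span}
There are an open interval $I_0$, open subintervals $I_1,\ldots,I_m$, and an open box $W\subseteq(0,1)^{n-1}$ with the following properties. The box $U=I_0\times W$ lies in $D_R$, and $a=x_2$ on it. Each $I_l\times W$, for $l\ge1$, lies in $D_S$; on it $\alpha_S$ is smooth and $v_S$ equals a constant $v_l$. Moreover:
\begin{itemize}
\item[(i)] $e_1,v_1,\ldots,v_m$ span $\Rbb^n$, and $dx_2(v_l)\ne0$ for every $l$;
\item[(ii)] for any points $y_l\in I_l\times W$, the covectors $dx_2$ and $\phi_l=d\alpha_S(y_l)$ span the dual of $\Rbb^n$, and $\phi_l(e_1)\ne0$ for every $l$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a small $\gamma>0$ and consider the segment
$$
x_2=c+\gamma,\qquad x_3=\cdots=x_n=1/2,\qquad x_2<x_1<1-x_2.
$$
It lies in $D_R$, and $a=x_2$ near it. We mark finitely many of its points.

First mark the point where $1-x_1-x_2=1/20$. It lies in $D_2$. There $v_S=e_2-e_1$, and $d\alpha_S$ is a nonzero multiple of $dx_1+dx_2$.

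Next fix $i\ge3$. Along the segment, $z-z_0=K\gamma$ and $\xi_2=(1-K\ell_2')\gamma$ are small nonzero constants. Mark the points with $\xi_1=5/(16K)$ and $\xi_1=7/(16K)$. Both lie in $D_i$, and the covector $d\rho$ is the same near both. By~\eqref{partials}, $\partial\alpha/\partial\rho$ has opposite signs near the two points, while $\partial\alpha/\partial z$ has the same sign. Hence the two values of $d\alpha_S$ span the same plane as $d\rho$ and $dz=K\,dx_2-dx_i$. Also $d\alpha_S(e_1)=\partial\alpha/\partial\rho\ne0$, and $v_S=\pm e_1\pm(e_2+Ke_i)$.

Small enough boxes around the marked points satisfy (i) and (ii).
\end{proof}

We can already replace the group $G_n$ in Panti's theorem by two of its elements.

\begin{proposition}\label{invariant}
Let $N\ge1$. If a probability measure $\mu$ satisfies \textup{(E)} and is invariant under $R^N$ and $S^N$, then $\mu=\lambda$.
\end{proposition}

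\begin{proof}
Let $T\in\{R,S\}$, and let $f$ be smooth, with compact support in an open subset of $D_T$ on which $v_T$ equals a constant $v$. The derivative $\partial_vf$ has mean $0$ on every $T$-leaf. Its Birkhoff averages under $T^N$ therefore tend to $0$ at every generic point, and $\int\partial_vf\,d\mu=0$. In other words, $\partial_v\mu=0$ on that open set, in the sense of distributions.

On the box $U$ of Lemma~\ref{span} we have $v_R=e_1$. Hence $\mu|_U$ is the product of Lebesgue measure on $I_0$ and a measure $\mu'$ on $W$. On $I_l\times W$ we have $\partial_{v_l}\mu=0$, so the derivative of $\mu'$ along the projection of $v_l$ vanishes on $W$. These projections span $\Rbb^{n-1}$, whence $\mu=\kappa\lambda$ on $U$ for some $\kappa\ge0$.

By Lemma~\ref{connect}, each generic point has a neighborhood that is carried into $U$ by a map preserving both $\mu$ and $\lambda$. Thus $\mu=\kappa\lambda$ on an open set containing $Y$, and (E) gives $\mu=\lambda$.
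\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

The automorphisms $\sigma,\tau$ will be those with duals $R^N,S^N$, for $N$ large. In view of Propositions~\ref{criterion} and~\ref{invariant}, we have to exclude contracted subspaces. We first put the derivatives in a normal form. Write $v\otimes\phi$ for the map $u\mapsto\phi(u)v$, and let $J=e_1\otimes dx_2$.

\begin{lemma}\label{frames}
For $T\in\{R,S\}$ there is a continuous map $E_T:Y\cap D_T\to\GL_n(\Rbb)$, with $E_T$ and $E_T^{-1}$ bounded, such that:
\begin{itemize}
\item[(i)] $E_T(T^jx)^{-1}\,D_xT^j\,E_T(x)=I+\kappa_j(x)J$, where $\kappa_j\to+\infty$ uniformly as $j\to\infty$;
\item[(ii)] $A_T=E_TJE_T^{-1}$ is at each point a nonzero multiple of $v_T\otimes d\alpha_T$;
\item[(iii)] $\abs{\tr(A_RA_S)}$ is bounded away from $0$ on the set of points of $Y\cap D_R\cap D_S$ at which $E_R\ne E_S$.
\end{itemize}
\end{lemma}

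\begin{proof}
Let $\theta\in\Rbb/\Zbb$ be the time elapsed along a leaf since a chosen corner, divided by the period $\Pi$. It is smooth near generic points, with bounded differential. We have $d\theta(v_T)=1/\Pi$ and $\theta\circ T^j=\theta+j\alpha_T$.

On $D_R$ let $E_R$ have columns $v_R,v^*,e_3,\ldots,e_n$, where $v^*=\nabla a/\abs{\nabla a}^2$. The map $R$ commutes with the flow, preserves $a$, and involves only the first two coordinates. So its derivative has the form in (i). Applying $d\theta$ to $D_xR^jv^*$ gives $\kappa_j=j\,\Pi\,d\alpha_R/da+O(1)$, which tends uniformly to $+\infty$. Also $A_R=v_R\otimes da$. On $D_2$ define $E_S$ in the same way, with $b$ in place of $a$.

On $D_i$, for $i\ge3$, the functions $\theta,\alpha_S,z$ and the $x_j$ with $j\ne1,2,i$ are local coordinates near generic points. Let $E_S$ be their coordinate frame. It is bounded with bounded inverse by~\eqref{partials}. Here $\kappa_j=j$ and $A_S=4\rho\,v_S\otimes d\alpha_S$.

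It remains to check (iii). At a generic point of $D_R\cap D_2$ with $a=b$, the two functions agree nearby, and $E_R=E_S$. At the other generic points of $D_R\cap D_2$ we have $v_S=\pm(e_2-e_1)$ and $db=\pm(dx_1+dx_2)$, so the trace is $da(v_S)\,db(v_R)=\pm1$. On $D_i$, for $i\ge3$, we have $A_R=J$, and the trace is $\pm4\rho\,\partial\alpha/\partial\rho$.
\end{proof}

Let $0<d<n$. A matrix $A=v\otimes\phi$ with $\phi(v)=0$ induces on $\Lambda^d\Rbb^n$ the derivation $\hat Aw=v\wedge\iota_\phi w$. We have $\hat A^2=0$, and $I+\kappa A$ acts as $w\mapsto w+\kappa\hat Aw$. Moreover,
\begin{equation}\label{neutral}
\hat Aw_V=0\quad\text{iff}\quad v\in V\text{ or }V\subseteq\ker\phi.
\end{equation}
For two such matrices, $[[A',A],A']=2A'AA'=2\tr(AA')A'$. Passing to derivations preserves commutators, and therefore
\begin{equation}\label{triple}
\hat A'\hat A\hat A'=\tr(AA')\,\hat A'.
\end{equation}

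Given $\epsilon,t_0>0$, consider the open cone
$$
\mathcal C=\bigl\{u\in\Lambda^d\Rbb^n:\abs{u-t\hat Ju}<\epsilon t\abs{\hat Ju}\text{ for some }t>t_0\bigr\}.
$$
If $u'=u+\kappa\hat Ju$, then $\hat Ju'=\hat Ju$, and the definition gives at once:
\begin{itemize}
\item[(C1)] if $u\in\mathcal C$ and $\kappa\ge0$, then $u'\in\mathcal C$;
\item[(C2)] if $\kappa>t_0$ and $\epsilon\kappa\abs{\hat Ju}>\abs u$, then $u'\in\mathcal C$.
\end{itemize}
A pair $(x,w)\in Y\times\Lambda^d\Rbb^n$ is \newword{trapped by $T$} if $x\in D_T$ and $E_T(x)^{-1}w\in\mathcal C$. It is \newword{trapped} if it is trapped by $R$ or by $S$. This is an open condition, unaffected by rescaling $w$. We let $G_n$ act on pairs by $g(x,w)=(gx,D_xg\,w)$, and write $\Sigma$ for the monoid generated by $R^N$ and $S^N$.

\begin{lemma}\label{trap}
One can choose $\epsilon,t_0,N$ so that the following holds for all $0<d<n$. If $(x,w)$ is trapped, then $g(x,w)$ is trapped for every $g\in\Sigma$, and $\inf_{g\in\Sigma}\abs{D_xg\,w}>0$.
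\end{lemma}

\begin{proof}
Put $\abs w_T=\abs{E_T(x)^{-1}w}$. These norms are uniformly equivalent to the Euclidean one, and the operators $\hat A_T$ are uniformly bounded.

Let $\{T,T'\}=\{R,S\}$, and suppose that $(x,w)$ is trapped by $T'$, that $x\in D_T$, and that $E_T(x)\ne E_{T'}(x)$. For some $t>t_0$, the vector $u=t\hat A_{T'}w$ satisfies $\abs{w-u}_{T'}<\epsilon\abs u_{T'}$. By~\eqref{triple}, $\hat A_{T'}\hat A_Tu=\tr(A_RA_S)\,u$. By Lemma~\ref{frames}(iii), $\abs{\hat A_Tu}$ is then at least a fixed positive multiple of $\abs u$. Fix $\epsilon$ so small that the same is true of $\abs{\hat A_Tw}$, and that $\abs w\le2\abs u$. We obtain a constant $\gamma>0$, independent of $t_0$, such that
\begin{equation}\label{switch}
\abs{\hat A_Tw}_T\ge\gamma\abs w_T,\qquad\abs{\hat A_Tw}_T\ge\gamma t_0\abs{\hat A_{T'}w}_{T'}.
\end{equation}
Set $t_0=1/\gamma$, and take $N$ so large that $\kappa_N>\max(t_0,1/(\epsilon\gamma))$ everywhere, for both $R$ and $S$.

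Now let $(x,w)$ be trapped by $T'\in\{R,S\}$, and apply $T^N$, for any $T\in\{R,S\}$. If $x\notin D_T$, the pair does not change. If $x\in D_T$, we claim that the new pair is trapped by $T$, and that its value of $\abs{\hat A_T\,\cdot}_T$ is at least $\abs{\hat A_{T'}w}_{T'}$. When $E_T(x)=E_{T'}(x)$, in particular when $T=T'$, this follows from (C1). Otherwise it follows from~\eqref{switch} and (C2).

By induction the pair remains trapped, and a positive quantity bounded by a constant times $\abs{D_xg\,w}$ never decreases.
\end{proof}

Fix $\epsilon,t_0,N$ as in Lemma~\ref{trap}. This completes the definition of $\sigma$ and $\tau$.

\begin{lemma}\label{enter}
For every $x\in Y$ and every subspace $V$ with $0<\dim V<n$, there is $g\in\Sigma$ such that $g(x,w_V)$ is trapped.
\end{lemma}

\begin{proof}
By Lemma~\ref{connect} we may assume that $x$ lies in the box $U$ of Lemma~\ref{span}. Suppose that no pair $(y,w)$ in the $\Sigma$-orbit of $(x,w_V)$ is trapped. Then $\hat A_T(y)w=0$ whenever $y\in D_T$, since otherwise a high power of $T^N$ would trap the pair, by (C2). In particular, by~\eqref{neutral}, either $e_1\in V$ or $V\subseteq\ker dx_2$. In both cases $JV\subseteq V$.

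The $R$-leaf of $x$ crosses every box $I_l\times W$, so some power of $R^N$ maps $x$ to a point $y_l$ of that box. Since $E_R=I$ on $U$, the derivative of this power has the form $I+\kappa J$, and maps $V$ onto itself. Applying~\eqref{neutral} to $A_S(y_l)$, we find that for each $l$
$$
v_l\in V\qquad\text{or}\qquad V\subseteq\ker\phi_l.
$$
If $e_1\in V$, the second alternative never holds, because $\phi_l(e_1)\ne0$. Then $V=\Rbb^n$ by Lemma~\ref{span}(i). If $V\subseteq\ker dx_2$, the first alternative never holds, because $dx_2(v_l)\ne0$. Then $V=0$ by Lemma~\ref{span}(ii). Either conclusion contradicts the choice of $V$.
\end{proof}

Let $\nu$ be a walk carried by $\Sigma$, with $\nu(R^N)>0$ and $\nu(S^N)>0$, and let $\mu$ be a $\nu$-stationary measure satisfying (E). Almost all ergodic components of $\mu$ satisfy (E), so we may assume that $\mu$ is ergodic.

The Grassmannians are compact, and being trapped is an open condition. By Lemma~\ref{enter}, each point of $Y$ therefore has an open neighborhood $Q$ in $Y$ and a finite subset of $\Sigma$ such that every pair $(y,w_V)$, with $y\in Q$ and $0<\dim V<n$, is mapped to a trapped pair by some element of that subset. Hence there is $p_Q>0$ such that the walk started at any of these pairs is eventually trapped with probability at least $p_Q$.

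Countably many such sets $Q$ cover $Y$. By Poincar\'e recurrence, $\mu$-almost every $x$ belongs to some $Q$ to which $g_kx$ almost surely returns infinitely often. Fix such an $x$, and any $V$ with $0<\dim V<n$. The conditional probability that the walk started at $(x,w_V)$ is eventually trapped, given the first $k$ steps, is at least $p_Q$ infinitely often. By L\'evy's zero--one law, that walk is almost surely trapped. By Lemma~\ref{trap}, $V$ is almost surely not contracted.

Proposition~\ref{criterion} now shows that $\mu$ is $\nu$-invariant. In particular it is invariant under $R^N$ and $S^N$, and Proposition~\ref{invariant} gives $\mu=\lambda$. The first assertion of Theorem~\ref{main} is the case $\nu=p\,\delta_{R^N}+(1-p)\,\delta_{S^N}$. \qed

\end{document}
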